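\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Envy-Free and Pareto-Optimal Allocation\\of Goods Requires Quadratic Subsidy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible items among $n$ agents with additive valuations, where no item is worth more than one dollar. Brustle et al.\ (EC 2020) showed that a total subsidy of $n-1$ dollars makes some allocation envy-free, but their allocation need not be efficient. Garg, Sharma, and Wu (2025) raised the question of whether a Pareto-optimal allocation can always be made envy-free with $O(n)$ subsidy.

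We show that the answer is no. There are instances with goods in which every Pareto-optimal allocation needs a total subsidy of $\Omega(n^2)$, and this order is tight. With at most $m$ goods, our lower bound is $\Omega(n\min(n,\log m))$, so it is superlinear even when $m$ is polynomial in $n$. The bound holds for ordinary Pareto-optimality, where only exchanges of whole goods count as improvements. For fractional Pareto-optimality, we prove a quadratic lower bound for both goods and chores using fewer than $n^2$ items.
\end{abstract}

\section{Introduction}

When indivisible items are divided among $n$ agents, we would like the result to be fair and also efficient. The standard fairness requirement is \emph{envy-freeness} (EF): nobody should prefer another agent's share to her own. The standard efficiency requirement is \emph{Pareto-optimality} (PO): it should be impossible to help one agent without hurting another.

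A single good and two agents show that EF allocations need not exist. One remedy is to tolerate envy up to one item (EF1). This remedy is compatible with efficiency: under additive valuations, allocations that are both EF1 and PO exist for goods \cite{CKMPSW} and for chores \cite{Mahara}.

A second remedy, studied by Halpern and Shah \cite{HS}, is to remove envy exactly by paying the agents \emph{subsidies}. Suppose that valuations are additive and no item is worth more than one dollar to anyone. Brustle et al.\ \cite{BDNSV} proved that one dollar per agent, and $n-1$ dollars in total, is enough for goods. The same bound is now known for chores \cite{WZZ} and for mixtures of the two \cite{LMS}. These results do not guarantee PO. It is easy to get EF and PO with \emph{some} subsidy, by giving each item to an agent who values it most, but the cost of doing so can grow with the number of items. This leads to the following question.
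\begin{quote}
Is there always a PO allocation that can be made envy-free with a total subsidy of $O(n)$?
\end{quote}
Garg, Sharma, and Wu \cite{GSW} point out that this is unresolved. They treat the analogous problem for proportionality, where efficiency costs nothing extra because a Pareto improvement never raises the subsidy. Envy-freeness behaves differently.

\begin{example}
There are $2k$ apples, $2k$ pears, and $k$ plums. Agent 1 likes apples, agent 2 likes pears, and agent 3 likes apples and plums. A liked fruit is worth $1$ and any other fruit is worth $0$. Give agent 3 the plums, and give each of the others $k$ apples and $k$ pears. This is EF without subsidy. If agents 1 and 2 now trade so that agent 1 has all the apples and agent 2 has all the pears, both gain, but agent 3 needs a subsidy of $k$.
\end{example}

\subsection{Our Contribution}

We answer the question in the negative.

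\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$ and $m$, there is an instance with $n$ agents, at most $m$ goods, and additive valuations with item values in $[0,1]$, in which every envy-free outcome with a PO allocation has total subsidy at least
\[ c\cdot n\cdot\min(n,\log m). \]
\end{theorem}

The bound is $\Omega(n^2)$ with $2^{O(n)}$ goods, and $\Omega(n\log n)$ with polynomially many goods. In particular, no constant subsidy per agent is compatible with PO. The constant $c$ that we obtain is very small, and we have not tried to optimize it.

The usual way to obtain PO is through a market equilibrium, which gives the stronger property of \emph{fractional} Pareto-optimality (fPO). For fPO a much simpler instance works, and it covers chores as well.

\begin{theorem}\label{thm:fpo}
For every $n\ge2$ and $\zeta>0$, there is an instance with $n$ agents and $n(n-1)/2$ goods in which every envy-free outcome with an fPO allocation has total subsidy at least $n(n-1)/2-\zeta$. The same holds for chores.
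\end{theorem}

Thus rounding a market equilibrium, as \cite{GSW} do for proportionality, cannot give a subquadratic subsidy for envy-freeness. To show that the quadratic order is tight, we include a short proof by standard equilibrium and rounding techniques (Theorem~\ref{thm:upper}) that $5n$ dollars per agent suffice for EF and fPO. The worst-case total subsidies are then as follows.

\begin{center}
\begin{tabular}{lccc}
\toprule
& EF & EF and PO & EF and fPO\\
\midrule
Goods & $n-1$ \cite{BDNSV} & $\Theta(n^2)$ & $\Theta(n^2)$\\
Chores & $n-1$ \cite{WZZ} & between $n-1$ and $O(n^2)$ & $\Theta(n^2)$\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{thm:main} is the main result, and it does not follow from Theorem~\ref{thm:fpo}. Many allocations are PO only because the goods are too lumpy to permit a beneficial trade, and we must exclude all of them by exhibiting trades of whole goods. We do this with a gadget of six agents. One of them can be compensated cheaply for giving up a good, but is also willing to pay a lot to acquire it. Another regards two goods as complements, although her valuation is additive. Both effects arise because these agents dislike being paid in small change.

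\subsection{Related Work}

\paragraph{EF-Subsidy.}
For monotone valuations, Dupr\'e la Tour, Mackenzie, and Suzuki \cite{DMS} recently showed that $O(\log n)$ dollars per agent suffice when efficiency is not required. For matroid-rank valuations, Goko et al.\ \cite{Goko} obtain one dollar per agent together with maximum total welfare, and hence PO. Narayan, Suzuki, and Vetta \cite{NSV} study the transfers needed to combine EF with an approximation of the Nash or utilitarian welfare. Our lower bound requires no welfare guarantee beyond PO.

\paragraph{PROP-Subsidy.}
Subsidies for proportionality were studied in \cite{WZZ,WZ}. Garg, Sharma, and Wu \cite{GSW} compute an fPO allocation of chores with total subsidy at most $n/3-1/6$ for arbitrary weights. They later gave tight subsidy bounds for mixed manna \cite{GSW2}.

\paragraph{Conflicts Between Fairness and Efficiency.}
It is classical that EF and PO can conflict when preferences are not convex \cite{Varian}. Meertens, Potters, and Reijnierse \cite{MPR} show such a conflict for indivisible goods and money when utility is not quasi-linear. Our gadget is in the spirit of these examples, and its cycle of profitable trades is a reversal of the kind described by Scitovsky \cite{Scitovsky}. The difference is that we produce these effects with additive valuations and turn them into a lower bound on subsidy. Mackenzie and Suzuki \cite{MS} recently showed that EF1 and PO are incompatible for submodular valuations.

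\section{Preliminaries}

\subsection{Instances and Allocations}

An instance consists of $n$ agents, a finite set $M$ of items, and an additive valuation $v_i$ for each agent $i$. The items are \emph{goods} if $v_i(g)\in[0,1]$ for all $i$ and $g$, and \emph{chores} if $v_i(g)\in[-1,0]$ for all $i$ and $g$. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$. A \emph{fractional allocation} $x$ gives a share $x_{i,g}\ge0$ of item $g$ to agent $i$, with $\sum_i x_{i,g}=1$. Valuations extend linearly to fractional bundles.

\subsection{Envy and Subsidy}

An \emph{outcome} $(A,p)$ consists of an allocation and subsidies $p\in\mathbb{R}^n_{\ge0}$. It is \emph{envy-free} if
\begin{equation}\label{eq:ef}
v_i(A_j)-v_i(A_i)\le p_i-p_j\qquad\text{for all agents } i,j.
\end{equation}
Adding these inequalities gives the cycle condition of \cite{HS}: for every cycle of agents $i_1\to\dots\to i_r\to i_{r+1}=i_1$,
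\begin{equation}\label{eq:cycle}
\sum_{t=1}^r\bigl(v_{i_t}(A_{i_{t+1}})-v_{i_t}(A_{i_t})\bigr)\le0 .
\end{equation}

\begin{example}\label{ex:monotone}
Suppose that agents $i$ and $j$ hold amounts $F_i$ and $F_j$ of one commodity and nothing else, and that they value it at rates $s_i<s_j$. The cycle $i\to j\to i$ gives $(s_j-s_i)(F_i-F_j)\le0$, so $F_i\le F_j$. Any excess must be paid for, since $p_i-p_j\ge s_i(F_j-F_i)$.
\end{example}

\subsection{Pareto-Optimality}

A \emph{Pareto improvement} of $A$ is an allocation that every agent likes at least as much as $A$ and some agent likes more. We call $A$ \emph{PO} if it has no Pareto improvement, and \emph{fPO} if it has none even among fractional allocations. We use two elementary facts. First, an allocation that maximizes $\sum_i\lambda_iv_i(A_i)$ for positive weights $\lambda_i$ is fPO. Second, if a good has positive value to somebody, then in a PO allocation it has positive value to its holder.

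\section{Technical Overview}\label{sec:overview}

Our instance has agents $z_0,\dots,z_K$, called \emph{terminals}, who value only a fine commodity called \emph{dust}. Their rates for dust increase geometrically. By Example~\ref{ex:monotone}, each terminal holds at least as much dust as the previous one. Between $z_{k-1}$ and $z_k$ we place gadgets that force a strict increase. The gadgets' goods shrink geometrically with $k$, so all item values stay bounded, and yet each forced increase costs a constant amount of subsidy. These costs add up along the chain.

\paragraph{Parameters.}
Fix the constants $\eps=1/100$, $P=3000$, $R=1000$, and $\Lambda=8R^3$. Let $K$ be a sufficiently large integer and let $T=K^4$. Asymptotic notation refers to $K\to\infty$, and hidden constants are absolute.

For each \emph{stage} $k\in\{1,\dots,K\}$ there are $P$ gadgets, indexed by $j\in\{0,\dots,P-1\}$. Gadget $(k,j)$ has a \emph{unit}
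\[ \sigma_{k,j}=\Lambda^{-k}(1+j\tau_k),\qquad\text{where }\tau_k=\frac{\eps}{T\Lambda^k}. \]
Let $\delta=\eps/(T\Lambda^{2K})$. Then $T$ and all the units are integer multiples of $\delta$.

\paragraph{Agents.}
Besides the terminals, there are six agents in each gadget: $\lo$, the \emph{banker} $b$, the \emph{anchor} $a$, $L$, $H$, and $\hi$. The number of agents is thus $n_K=(6P+1)K+1$. Each agent $i$ has a \emph{scale} $s_i\ge1$. Terminal $z_k$ has scale $\Lambda^k$. The other scales are given in Table~\ref{tab:gadget}.

\paragraph{Goods.}
Each good has a \emph{face value}, and $F(S)$ denotes the total face value of a set $S$. A gadget with unit $\sigma$ has its own goods:
\begin{itemize}
\item ten \emph{coins}, each of face value $10\sigma$;
\item $\floor{3.5\,T/(30\sigma)}$ \emph{bars}, each of face value $30\sigma$;
\item two \emph{gems}, each of face value $0$.
\end{itemize}
All remaining goods are grains of dust, each of face value $\delta$. We choose their number so that $F(M)=n_KT$. The total number of goods is $2^{O(K)}$.

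\paragraph{Valuations.}
Every agent $i$ values a grain of dust at $s_i\delta$. Terminals value nothing else. An agent $i$ in a gadget with unit $\sigma$ values the goods of other gadgets at $0$. We write her valuation as $v_i=s_i\,\sigma\,w_i$, where $w_i$ is given in Table~\ref{tab:gadget}. The number $\eta>0$ in the table only breaks ties. We take it so small that $4\eta$ times the number of coins and bars in any gadget is at most $\eps$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
agent $i$ & $s_i/\Lambda^{k-1}$ & dust of face value $\sigma$ & coin & bar & gem\\
\midrule
$\lo$ & $2$ & $1$ & $10-\eta$ & $30-\eta$ & $0$\\
$b$ & $4$ & $1$ & $10$ & $30$ & $0$\\
$a$ & $4$ & $1$ & $10+\eta$ & $30+4\eta$ & $0$\\
$L$ & $4R$ & $1$ & $10+\eta$ & $33$ & $17$\\
$H$ & $4R^2$ & $1$ & $20$ & $60+\eta$ & $30$\\
$\hi$ & $4R^3$ & $1$ & $10-\eta$ & $30-\eta$ & $10$\\
\bottomrule
\end{tabular}
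\caption{The scales $s_i$ and normalized valuations $w_i$ in a gadget of stage $k$.}
\label{tab:gadget}
\end{table}

Call this instance $\Ical_K$. In every gadget $s_i\sigma\le1$, so no good is worth more than $61$ to anyone. We divide all values by $61$ only at the very end.

\medskip
From now until the end of Section~\ref{sec:gadget}, except in the proof of Theorem~\ref{thm:main}, we fix an envy-free outcome $(A,p)$ of $\Ical_K$ such that
\begin{equation}\label{eq:standing}
A\text{ is PO}\qquad\text{and}\qquad p_i\le K^2\ \text{ for every agent } i.
\end{equation}
Write $F_i=F(A_i)$. A bundle in a gadget with unit $\sigma$ is \emph{greedy} if it has at most two coins and its dust has face value less than $10\sigma$. A greedy bundle is determined by its face value and its number of gems.

Our first lemma says that PO and the bound on subsidies fix the overall shape of $A$. We prove it in Section~\ref{sec:shape}.

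\begin{lemma}\label{lem:shape}
Every terminal $z$ holds only dust, and $F_z=T\pm O(K^3)$. In every gadget, with $\sigma$ denoting its unit:
\begin{enumerate}
\item[(i)] $\lo$ and $\hi$ hold no coins or bars;
\item[(ii)] $a$, $L$, and $H$ hold greedy bundles of face value at least $T-O(K^2)$;
\item[(iii)] $b$ holds at least two bars, at least four coins, and dust of face value at least $30\sigma$.
\end{enumerate}
\end{lemma}

A gadget has an effect only if the terminals' wealth, measured in its unit, leaves a particular remainder modulo $30$. We call a gadget of stage $k$ with unit $\sigma$ \emph{active} if $F_{z_{k-1}}/\sigma$ is within $\eps$ of $30N+9$ for some integer $N$. This is why each stage has many gadgets with slightly different units.

\begin{lemma}\label{lem:active}
Every stage has an active gadget.
\end{lemma}
\begin{proof}
Let $Y=F_{z_{k-1}}$. By Lemma~\ref{lem:shape}, $Y/T=1+O(1/K)$. Therefore
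\[ \frac{Y}{\sigma_{k,j}}=Y\Lambda^k-j\eps\cdot\frac{Y/T}{1+j\tau_k}=Y\Lambda^k-j\eps+O(1/K). \]
Since $P\eps=30$, the numbers $Y\Lambda^k-j\eps$ are evenly spaced modulo $30$, with spacing $\eps$. One of them is within $\eps/2$ of $9$ modulo $30$, and the corresponding gadget is active when $K$ is large.
\end{proof}

The next lemma is the core of the argument. We prove it in Section~\ref{sec:gadget}.

\begin{lemma}\label{lem:gadget}
If stage $k$ has an active gadget with unit $\sigma$, then $F_{z_k}-F_{z_{k-1}}>\eps\sigma$.
\end{lemma}

These lemmas imply the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider any envy-free outcome of $\Ical_K$ whose allocation is PO. If it satisfies \eqref{eq:standing}, then Lemmas~\ref{lem:active} and~\ref{lem:gadget} and inequality \eqref{eq:ef} give
\[ p_{z_{k-1}}-p_{z_k}\ \ge\ \Lambda^{k-1}\bigl(F_{z_k}-F_{z_{k-1}}\bigr)\ >\ \Lambda^{k-1}\cdot\eps\Lambda^{-k}\ =\ \frac{\eps}{\Lambda} \]
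for every $k$. Hence $p_{z_k}\ge(K-k)\eps/\Lambda$. If it does not satisfy \eqref{eq:standing}, then some subsidy exceeds $K^2$. In both cases the total subsidy is $\Omega(K^2)=\Omega(n_K^2)$, and the largest subsidy is at least $K\eps/\Lambda$.

Given $n$ and $m$, choose $K=\Theta(\min(n,\log m))$ such that $n_K\le n/2$ and $\Ical_K$ has at most $m$ goods. Add $n-n_K$ agents who value every good at $0$. They receive no goods in a PO allocation. So any envy-free outcome with a PO allocation restricts to such an outcome of $\Ical_K$. By \eqref{eq:ef}, each added agent must receive the largest subsidy, which is at least $K\eps/\Lambda$. The total is therefore at least $nK\eps/(2\Lambda)$. Dividing all values and subsidies by $61$ completes the proof.
\end{proof}

\section{The Shape of a Pareto-Optimal Allocation}\label{sec:shape}

In this section we prove Lemma~\ref{lem:shape}. Since $A$ is PO, each good has positive value to its holder. Thus terminals hold only dust, and the agents of a gadget hold only dust and that gadget's goods. Gems are held only by $L$, $H$, and $\hi$.

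\subsection{Exchanges with the Banker}

Fix a gadget with unit $\sigma$. Call a bundle \emph{solid} if its dust has face value less than $30\sigma$. The banker is indifferent to any exchange of equal face value that involves only dust and the gadget's coins and bars. Such an exchange is therefore a Pareto improvement whenever the other party gains. Table~\ref{tab:gadget} gives three consequences.
\begin{enumerate}
\item[(E1)] If $b$ holds a bar, then each of $a,L,H$ has a solid bundle with at most two coins. Otherwise she would gain by trading dust of face value $30\sigma$, or three coins, for the bar.
\item[(E2)] If $b$ holds a coin, then each of $a,L,H$ holds dust of face value less than $10\sigma$. Otherwise she would gain by trading dust for the coin.
\item[(E3)] If $b$'s bundle is not solid, then $\lo$ and $\hi$ hold no coins or bars. Otherwise they would gain by trading these for dust.
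\end{enumerate}

\subsection{All Agents Have Nearly the Same Wealth}

Write $x\gtrsim y$ for $x\ge y-O(K^2)$, and let $u_i=v_i/s_i$. By \eqref{eq:ef}, \eqref{eq:standing}, and $s_i\ge1$,
\begin{equation}\label{eq:approx}
u_i(A_i)\gtrsim u_i(A_j)\qquad\text{for all agents } i,j.
\end{equation}
Call the agents $\lo,b,a,\hi$ \emph{plain}. Let $S$ consist of dust and goods of one gadget. Recall that the gadget has only ten coins and two gems, and that $\sigma\le1$. Each plain agent $i$ of the gadget has $u_i(S)=F(S)\pm O(1)$. For $i\in\{L,H\}$, put $\kappa_L=1.1$ and $\kappa_H=2$. Then $u_i(S)\le\kappa_iF(S)+O(1)$, with equality up to $O(1)$ if $S$ is solid. So \eqref{eq:approx} yields the following facts.
\begin{enumerate}
\item[(W1)] If $i$ is plain and $j$ is in the same gadget, then $F_i\gtrsim F_j$.
\item[(W2)] If $i\in\{L,H\}$ and $j$ is an agent in the same gadget with a solid bundle, then $F_i\gtrsim F_j$.
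\item[(W3)] If $i$ is plain or a terminal, and some agent holds dust of face value $D$, then $F_i\gtrsim D$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Let $F^*=\max_iF_i$. The average of the $F_i$ is $T$, so $F^*\ge T$.

\emph{Step 1: if a banker has $F_b\gtrsim F^*$, then her bundle is not solid.}
Suppose it is solid. Then she holds a bar, so the bundles of $a,L,H$ are solid by (E1). By (W1) and (W2), all four of these bundles have face value $\gtrsim T$. Being solid, together they contain bars of face value $\gtrsim4T$. But the gadget's bars have face value at most $3.5\,T$.

\emph{Step 2: every plain agent and every terminal has $F_i\gtrsim F^*$.}
By (W3), it suffices to find an agent who holds dust of face value $\gtrsim F^*$. If $F^*$ is attained by a terminal, take that terminal. Otherwise $F^*$ is attained in some gadget, and there $F_b,F_{\lo}\gtrsim F^*$ by (W1). By Step 1 and (E3), that gadget's agent $\lo$ holds only dust.

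Steps 1 and 2 show that no banker has a solid bundle. With (E3), this proves (i) and the claim about dust in (iii).

\emph{Step 3: every banker holds a bar, and $F^*\le T+O(K^3)$.}
Let $\Sigma$ be the total face value held by the six agents of a gadget. If its banker holds a bar, then $a$'s bundle is solid by (E1). By Step 2 and (W2), all six agents then have $F_i\gtrsim F^*$, so $\Sigma\gtrsim6F^*$. If its banker holds no bar, then $a,L,H$ hold all the bars by (i), so $\Sigma\gtrsim3F^*+3.5\,T\ge6.5\,T$.

In either case $\Sigma\gtrsim6T$, and each terminal has $F_z\gtrsim T$. There are $O(K)$ gadgets and terminals, and the total face value is $n_KT$. So every gadget has $\Sigma\le6T+O(K^3)$. As $T=K^4$, this excludes the second case, and the first case gives $F^*\le T+O(K^3)$. We have now proved the claim about terminals and the lower bound in (ii).

\emph{Step 4: the remaining claims.}
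Agents $a,L,H$ together hold face value at most $3T+O(K^3)$. By (i), the banker therefore holds bars of face value at least $T/2-O(K^3)$, and in particular at least two bars. By (E1), each of $a,L,H$ holds at most two coins, so the banker holds at least four. By (E2), the bundles of $a,L,H$ are greedy.
\end{proof}

\section{An Active Gadget Forces an Increase}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:gadget}. Fix a gadget of stage $k$ with unit $\sigma$.

\subsection{Buying and Selling Gems}

Define
\[ \varphi_L(y)=y+3\floor{y/30},\qquad \varphi_H(y)=y+10\floor{y/10},\qquad \gamma_L=17,\qquad\gamma_H=30. \]
If $S$ is a greedy bundle with face value $y\sigma$ and $q$ gems, then for $i\in\{L,H\}$,
\begin{equation}\label{eq:greedy}
\varphi_i(y)+\gamma_iq\ \le\ w_i(S)\ \le\ \varphi_i(y)+\gamma_iq+\eps .
\end{equation}
The jumps in these functions drive the proof.

Let $t\le18$ be a positive integer. When we say that one of $L,H$ \emph{pays $t$} to the other, we mean that face value $t\sigma$ passes from the payer to the recipient, and that the banker makes change so that both end with greedy bundles. For this, each of them needs from the banker at most one bar, two coins, and dust of face value $10\sigma$. So the payment is feasible by Lemma~\ref{lem:shape}(iii). It leaves the banker's face value, and hence her utility, unchanged. In the same way, $L$ can pay $11$ to $\hi$, who receives the payment in dust.

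\begin{lemma}\label{lem:hi}
Agent $\hi$ holds only dust.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shape}(i), we only have to exclude gems. If $\hi$ holds a gem, let $L$ buy it for $11$. Then $w_{\hi}$ rises by $1$. The payment lowers $\varphi_L$ by at most $14$, so $w_L$ rises by at least $17-14-\eps$. This contradicts PO.
\end{proof}

Thus $L$ and $H$ hold the two gems. Let $q_L$ and $q_H$ be the numbers they hold.

\subsection{What Envy-Freeness Requires}

Suppose that Lemma~\ref{lem:gadget} fails for our gadget. That is,
\[ \bigl|F_{z_{k-1}}/\sigma-(30N+9)\bigr|\le\eps\qquad\text{and}\qquad F_{z_k}-F_{z_{k-1}}\le\eps\sigma \]
for some integer $N$. For each agent $i$ of the gadget, put $x_i=F_i/\sigma-30N$. For $i\in\{L,H\}$, put
\[ U_i=\varphi_i(x_i)+\gamma_iq_i . \]
Since $\varphi_L(30N+x)=33N+\varphi_L(x)$ and $\varphi_H(30N+x)=60N+\varphi_H(x)$, we can compare greedy bundles by applying \eqref{eq:greedy} with $x_i$ in place of $y$. We also divide all cycle inequalities \eqref{eq:cycle} by $\sigma$.

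The next lemma says roughly that $\hi$ envies neither $L$ nor $H$, and that neither $L$ nor $H$ envies the anchor.

\begin{lemma}\label{lem:bounds}
For $i\in\{L,H\}$, we have $x_i+10q_i\le9.2$ and $U_i\ge8.8$.
\end{lemma}
\begin{proof}
The agents $z_{k-1},\lo,\hi,z_k$ hold only dust, and their scales increase in this order. By Example~\ref{ex:monotone}, so do their holdings, weakly. Hence $x_{\lo},x_{\hi}\in[8.99,\,9.02]$.

We next locate the anchor. The cycles $a\to\lo\to a$ and $a\to\hi\to a$ give
\begin{align*}
s_a(x_{\lo}-x_a-\eps)+s_{\lo}(x_a-x_{\lo}-\eps)&\le0,\\
s_a(x_{\hi}-x_a-\eps)+s_{\hi}(x_a-x_{\hi}-\eps)&\le0.
\end{align*}
As $s_a=2s_{\lo}$ and $s_{\hi}\ge2s_a$, these imply $x_{\lo}-3\eps\le x_a\le x_{\hi}+3\eps$. So $x_a\in[8.96,\,9.05]$.

The anchor's bundle is greedy and has no gems, and $\varphi_i(x_a)=x_a$. For $i\in\{L,H\}$ and any agent $j$ of the gadget, we therefore have
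\begin{align}
w_i(A_a)-w_i(A_i)&\ge8.95-U_i,\label{eq:ia}\\
w_a(A_j)-w_a(A_a)&\ge x_j-9.06,\label{eq:aj}\\
w_{\hi}(A_i)-w_{\hi}(A_{\hi})&\ge x_i+10q_i-9.03.\label{eq:hi}
\end{align}
Also, by the definition of $U_i$,
\begin{equation}\label{eq:crude}
U_i\le60+2x_i\ \text{ if } x_i\ge0,\qquad U_i\le60+x_i\ \text{ if } x_i\le0 .
\end{equation}

Let $d=x_i+10q_i-9.03$, and suppose that $d>0$. Then $x_i\le d+10$, so $U_i\le2d+80$. By \eqref{eq:ia}--\eqref{eq:hi}, the cycle $\hi\to i\to a\to\hi$ gives
\[ s_{\hi}\,d+s_i(8.95-U_i)-0.07\,s_a\le0 . \]
Since $s_a\le s_i$ and $s_{\hi}\ge1000\,s_i$, we get $1000\,d\le2d+80$, so $d<0.1$. This proves the first bound.

By \eqref{eq:ia} and \eqref{eq:aj}, the cycle $i\to a\to i$ gives $s_i(8.95-U_i)+s_a(x_i-9.06)\le0$. Since $s_i\ge1000\,s_a$ and $x_i<10$, it follows that
\[ U_i\ge8.95-\frac{10-x_i}{1000}. \]
If $x_i<-60$, this contradicts \eqref{eq:crude}. So $x_i\ge-60$, and then $U_i\ge8.88$.
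\end{proof}

\subsection{Every Division of the Gems Can Be Improved}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Under the supposition above, we find a Pareto improvement for each value of $q_H$. In every case, $L$ and $H$ both gain and all other utilities are unchanged. The gains that we compute are at least $1$, so the error $\eps$ in \eqref{eq:greedy} does not matter.

\begin{enumerate}
\item \emph{$H$ has both gems.}
Agent $L$ holds a bar by Lemma~\ref{lem:shape}(ii). Let her trade it for the two gems. She gives up $33$ and gets $34$. Agent $H$ gives up $60$ and gets $60+\eta$. (This trade is evaluated exactly from Table~\ref{tab:gadget}, without \eqref{eq:greedy}, so the gain of $\eta$ suffices.)

\item \emph{$L$ has both gems.}
Lemma~\ref{lem:bounds} gives $x_H\le9.2$ and $\varphi_H(x_H)\ge8.8$. As $\varphi_H(x)\le x$ for $x<10$, we get $x_H\in[8.8,\,9.2]$.

Let $H$ buy one gem from $L$ for $18$. Then $x_H-18\in[-10,0)$, so $\varphi_H$ falls by exactly $28$, while the gem is worth $30$ to $H$. Meanwhile $\varphi_L$ rises by at least $18$, and the gem is worth $17$ to $L$.

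\item \emph{Each has one gem.}
Lemma~\ref{lem:bounds} gives $x_L,x_H\le-0.8$. As $\varphi_L(x)\le x-3$ for $x<0$, the bound $U_L\ge8.8$ gives $x_L\ge-5.2$. As $\varphi_H(x)<-30$ for $x<-10$, the bound $U_H\ge8.8$ gives $x_H\ge-10$.

On $[-10,0)$ we have $\varphi_L(x)=x-3$ and $\varphi_H(x)=x-10$. So the cycle $H\to L\to H$ gives
\[ s_H(x_L-x_H-\eps)+s_L(x_H-x_L-\eps)\le0 . \]
Since $s_H\ge2s_L$, this implies $x_H\ge x_L-3\eps\ge-5.3$.

Let $L$ buy $H$'s gem for $16$. Then $x_L-16\in[-30,0)$, so $\varphi_L$ falls by exactly $16$, while the gem is worth $17$ to $L$. Moreover, $x_H+16\in[10,20)$, so $\varphi_H$ passes two jumps and rises by $36$, while the gem is worth $30$ to $H$.
\end{enumerate}
Each case contradicts the assumption that $A$ is PO.
\end{proof}

\section{Fractional Pareto-Optimality}\label{sec:fpo}

\subsection{A Lower Bound for Goods and for Chores}

\begin{proof}[Proof of Theorem~\ref{thm:fpo}]
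Let the items be $1,\dots,m$, where $m=n(n-1)/2$. For a small $\alpha>0$, define
\[ \beta(g)=1-\alpha g,\qquad t_i(g)=1-2\alpha g-\alpha(n-i)\beta(g), \]
and extend both functions additively. All the numbers $t_i(g)$ lie in $(0,1]$ and tend to $1$ as $\alpha\to0$. For agents $i<j$, we use two properties.
\begin{itemize}
\item The difference $t_j-t_i$ equals $\alpha(j-i)\beta$, and $\beta(g)$ is positive and strictly decreasing in $g$.
\item The ratio $t_j(g)/t_i(g)$ is strictly increasing in $g$. Indeed, it equals $\frac{1-\alpha(n-j)r}{1-\alpha(n-i)r}$ with $r=\frac{1-\alpha g}{1-2\alpha g}$. This expression increases with $r$, and $r$ increases with $g$.
\end{itemize}
Let $(A,p)$ be envy-free with $A$ fPO, and let $i<j$.

\emph{Goods.} Take $v_i=t_i$. Every item of $A_i$ precedes every item of $A_j$, since otherwise a fractional exchange would benefit both agents. The cycle $i\to j\to i$ gives $\beta(A_j)\ge\beta(A_i)$. Hence $|A_j|>|A_i|$ whenever $A_i\ne\emptyset$. The nonempty bundles thus have distinct sizes, and $A_n$ is the largest. As the sizes sum to $n(n-1)/2$, we get $|A_n|\ge n-1$. It follows that $|A_n|-|A_i|\ge n-i$ for every $i$. By \eqref{eq:ef}, $p_i\ge t_i(A_n)-t_i(A_i)\ge n-i-o(1)$ as $\alpha\to0$. Summing over $i$ proves the bound.

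\emph{Chores.} Take $v_i=-t_i$. Now fPO implies that every item of $A_j$ precedes every item of $A_i$, and the cycle gives $\beta(A_j)\le\beta(A_i)$. Hence $|A_i|>|A_j|$ whenever $A_j\neq\emptyset$. If no bundle were empty, there would be at least $n(n+1)/2>m$ items. So some bundle is empty, and \eqref{eq:ef} gives $p_i\ge t_i(A_i)$ for every $i$. The total is at least $m-o(1)$.
\end{proof}

\subsection{A Matching Upper Bound}

The following proof combines three standard tools: a fixed point over welfare weights \cite{Negishi}, the rounding of Budish et al.\ \cite{BCKM}, and the usual payments for a monotone allocation rule.

\begin{theorem}\label{thm:upper}
Every instance with goods, and every instance with chores, has an envy-free outcome with an fPO allocation in which each subsidy is at most $5n$.
\end{theorem}
\begin{proof}
\emph{Choosing weights.}
Consider triples $(\lambda,x,\theta)$, where $\lambda$ is a probability vector on the agents, $x$ is a fractional allocation, and $\theta_{ij}=1-\theta_{ji}\in[0,1]$ for $i\ne j$. Define
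\[ r_i=\lambda_iv_i(x_i)-2\sum_{j\ne i}\theta_{ij}\lambda_j . \]
Map each triple to the set of triples $(\lambda',x',\theta')$ such that $\lambda'$ is supported on the agents minimizing $r_i$, $x'$ maximizes $\sum_i\lambda_iv_i(x'_i)$, and $\theta'_{ij}=1$ whenever $\lambda_j>\lambda_i$. This map has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point $(\lambda,x,\theta)$.

Suppose that $\lambda_i=0$ for some $i$, and take $j$ with $\lambda_j>0$. Then $r_i=-2$. Each item $g$ with $x_{j,g}>0$ has $\lambda_jv_j(g)\ge\lambda_iv_i(g)=0$, so $r_j\ge-2(1-\lambda_j)>r_i$. This contradicts $\lambda_j>0$. So all weights are positive, and all $r_i$ have a common value $r$.

\emph{Rounding.}
For each agent $i$, sort the items by decreasing $|v_i(g)|$. Require the amount she receives from each prefix to lie between the floor and the ceiling of that amount in $x$. Also require each item to be fully allocated within the support of $x$. These constraints come from two laminar families, so they define an integral polytope, which contains $x$. Let $A$ be a vertex. Summation by parts gives $|v_i(A_i)-v_i(x_i)|\le1$. Since $A$ uses only the support of $x$, it maximizes $\sum_i\lambda_iv_i(A_i)$ and is fPO. Put $e_i=\lambda_iv_i(A_i)$. Then $\lambda_iv_i(A_j)\le e_j$ for all $i$ and $j$.

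\emph{Subsidies.}
Let $\mu_1>\dots>\mu_q$ be the distinct weights. Let $n_t$ agents have weight $\mu_t$, with $n_{q+1}=0$, and put $D_t=r+2\sum_{u<t}n_u\mu_u$. An agent of weight $\mu_t$ has $D_t\le\lambda_iv_i(x_i)\le D_{t+1}-2\mu_t$, and hence
\begin{equation}\label{eq:levels}
D_t-\mu_t\le e_i\le D_{t+1}-\mu_t .
\end{equation}
So we can number the agents such that $\lambda_1\ge\dots\ge\lambda_n$ and $e_1\le\dots\le e_n$. Set
\[ p_i=\sum_{k=i}^{n-1}\frac{e_{k+1}-e_k}{\lambda_k}\ \ge\ 0 . \]
For all $i$ and $j$, we have $v_i(A_j)-v_i(A_i)\le(e_j-e_i)/\lambda_i\le p_i-p_j$. The last step uses $\lambda_k\le\lambda_i$ for $k\ge i$, and $\lambda_k\ge\lambda_i$ for $k<i$. Thus $(A,p)$ is envy-free. By \eqref{eq:levels}, the terms with $\lambda_k=\mu_t$ contribute at most $2n_t+2n_{t+1}+1$ to $p_1$. Hence $p_i\le p_1\le4n+q\le5n$.
\end{proof}

\section{Conclusion}

For additive goods, requiring Pareto-optimality raises the worst-case subsidy needed for envy-freeness from $n-1$ to $\Theta(n^2)$. The lower bound also applies to mixed manna, which includes goods as a special case. This contrasts with EF1 for goods and with subsidized proportionality, both of which can be combined with PO at no loss.

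Two questions remain. The first concerns chores. Theorem~\ref{thm:fpo} rules out a subquadratic subsidy with fPO, but we do not know whether $O(n)$ suffices with PO. Our construction does not carry over. It keeps the large goods of early stages away from later agents by making them worthless to those agents, and the analogous step for chores would need costs larger than one. The second question is the dependence on the number of goods. For polynomially many goods and PO, the worst-case total subsidy lies between $\Omega(n\log n)$ and $O(n^2)$.

\end{document}
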